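\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\orb}{\mathcal{O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\term}[1]{\emph{\textbf{#1}}}

\title{Relative Equilibria at the Singularities\\ of the Inertia Web}
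\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a free action of $\SO(3)$, Arathoon characterised the relative equilibria belonging to a simple eigenvalue of the locked inertia tensor by means of a web on shape space. We remove both hypotheses. An explicit set-valued differential, built from the eigenvalues alone, gives every relative equilibrium of every isometric action. The range of this result is sharp: the only compact connected groups whose webs always determine the relative equilibria are the tori, $\SO(3)$ and $\SU(2)$. For an arbitrary compact group we show that the conjugacy class of the inertia tensor determines them. As an application we find all abnormal relative equilibria of the spherical 3-body problem with unequal masses.
\end{abstract}

\tableofcontents

\section*{Background and Outline}

The simplest motions of a symmetric mechanical system are the \term{relative equilibria (RE)}, which follow a one-parameter group of symmetries. When the group is $\SO(3)$, such a motion is a steady spin about an eigenvector of the locked inertia tensor $\I_q$. Arathoon \cite{arathoon} showed that one can look for these solutions without knowing the eigenvectors. The eigenvalues $\lambda_j$ are functions on shape space, and their level sets form a 3-web. If the action is free and $\lambda_j$ is simple, then a shape carries a RE with inertia $\lambda_j$ and angular speed $\sqrt\kappa$ exactly when the potential satisfies
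\[
2\,dV=\kappa\, d\lambda_j .
\]
He calls these RE \term{normal}. Those belonging to a repeated eigenvalue are \term{abnormal}. They sit at the singularities of the web, and his theorem does not apply to them.

To see what might replace $d\lambda_j$ at such a point, take two unit masses on a sphere, separated by an angle $\theta$. The eigenvalues $1\pm\cos\theta$ cross at $\theta=\pi/2$, where there is a RE for every $\kappa\ge 2|V'(\pi/2)|$ \cite{borisov,arathoon}. So the two slopes $\pm d\theta$ have to be replaced by the whole interval between them. This suggests taking a convex hull. However, at a conical crossing $1\pm\sqrt{x_1^2+x_2^2}$ the convex hull of the slopes is a disc, and only its boundary produces RE. If a third, constant eigenvalue passes through the tip of the cone, then the whole disc is needed after all. The following definition covers every possibility.

Let $\SO(3)$ act isometrically on a Riemannian manifold $Q$, and let $V$ be an invariant potential. All data are smooth. Let $Q_{\mathrm{reg}}$ be the open dense set on which the number of distinct eigenvalues of $\I_q$ is locally constant. The eigenvalues are smooth there.

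\begin{defn}\label{def:diff}
Let $\lambda$ be an eigenvalue of $\I_q$. Let $D\subset T^*_qQ$ be the set of limits of $d\lambda_j(q_n)$, where $q_n\in Q_{\mathrm{reg}}$, $q_n\to q$ and $\lambda_j(q_n)\to\lambda$. Let $C$ be the convex hull of $D$. An \term{edge} of $C$ is a segment which is the set of maximisers on $C$ of a linear function, possibly the zero function. We say that \term{three sheets merge} if, along some sequence $q_n\to q$, three distinct eigenvalues tend to $\lambda$. The \term{web differential} is
\[
\partial\lambda(q)=
\begin{cases}
C, & \text{if $\dim C=2$ and three sheets merge,}\\
D\cup(\text{edges of }C), & \text{otherwise.}
\end{cases}
\]
\end{defn}

This uses only the set of eigenvalues at each point, without eigenvectors or multiplicities. At a simple eigenvalue it gives $\{d\lambda\}$. Here is our main result.

\begin{thm}\label{thm:main}
Let $\SO(3)$ act isometrically on $Q$, freely or not. Let $\lambda$ be an eigenvalue of $\I_q$ of any multiplicity, and let $\kappa\ge0$. There is a relative equilibrium through $q$ whose angular velocity satisfies $\I_q\omega=\lambda\omega$ and $|\omega|^2=\kappa$ if and only if
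\[
2\,dV_q\in\kappa\,\partial\lambda(q).
\]
Every relative equilibrium arises in this way, and its angular momentum satisfies $|L|^2=\kappa\lambda^2$.
\end{thm}

Arathoon also treats normal RE for any compact group $G$ acting freely \cite[Theorems~2 and~3]{arathoon}. The eigenvalues are then replaced by the values $\Lambda_j$ of $\frac12\langle\I_q\xi,\xi\rangle$ at its non-degenerate critical points on an adjoint orbit. There is a second way to generalise the eigenvalues. The $G$-conjugacy class $[\I_q]$ depends only on the shape, and we call it the \term{inertia class}. It lets us drop normality and freeness for every compact group.

\begin{thm}\label{thm:class}
Let a compact Lie group $G$ act on $Q$, freely or not, and fix an invariant potential. Suppose that two invariant metrics satisfy $[\I_q]=[\I'_q]$ for all $q$. If the first has a relative equilibrium through $q$ with velocity $\xi$, then the second has one through $q$ with velocity $\Ad_g\xi$, for some $g$ which conjugates $\I_q$ to $\I'_q$.
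\end{thm}

Proposition~\ref{prop:measure} gives a formula which recovers the RE from the class. The theorem does not follow from a change of frame, because pointwise conjugate tensors need not be conjugate by any continuous choice of $g$.

It remains to ask whether the webs themselves suffice for other groups. We define the \term{full web} to be the record, for every shape and every adjoint orbit, of the set of all critical values of $\langle\I_q\xi,\xi\rangle$ on that orbit, degenerate or not.

\begin{thm}\label{thm:sharp}
For a compact connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item Any two invariant metrics on a $G$-manifold with the same full web have, for every invariant potential, relative equilibria at the same shapes.
\item $G$ is a torus, $\SO(3)$ or $\SU(2)$.
\end{enumerate}
\end{thm}

Let us place these results among earlier work. The augmented potential of Smale \cite{smale,marsden} characterises all RE, and it is our starting point. It involves the whole tensor $\I_q$ and its derivative in a chosen frame. Our concern, like that of \cite{arathoon}, is to use only invariants of the shape.

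Differentiating a repeated eigenvalue leads to a real joint numerical range. The convex hull of such a range is well understood. It is the subject of Kippenhahn's theorem and its extension by Plaumann, Sinn \& Weis \cite{psw}, and it appears through the Clarke subdifferential in the Morse theory of eigenvalues of Berkolaiko \& Zelenko \cite{bz}. For RE we need the range itself. In the planar case we obtain it from Brickman's convexity theorem \cite{brickman}. The proof of Theorem~\ref{thm:class} combines two known ideas. One is the comparison of the derivatives of two lifts of a curve in an orbit space \cite{klmr}. The other is to view a numerical range as the support of a measure, the numerical shadow \cite{dunkl,gallay,gutkin}.

Section~1 proves the three theorems. Section~2 gives local models for the web differential, treats axisymmetric shapes, and shows that for products of rotation groups a single determinant can replace the web. In Section~3 we show that three masses on a sphere, not all equal, have abnormal RE exactly when they satisfy the strict triangle inequalities. There are then at least four and at most seven. The equal-mass case is in \cite{arathoon}, and conditions for RE with general masses were derived by Fujiwara \& P\'erez-Chavela \cite{fuji,fuji2}. Section~4 computes the Hessian at an abnormal RE and shows that it can be non-degenerate.

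\section{Main Results}

Let $G$ be compact, and fix an invariant inner product on its Lie algebra $\g$. We write $g\xi$ for $\Ad_g\xi$, and $g\cdot S=\Ad_g S\Ad_g^{-1}$ for a symmetric operator $S$ on $\g$. The inertia tensor is defined by $\langle\I_q\xi,\xi\rangle=|\xi_Q(q)|^2$, where $\xi_Q$ is the Killing field of $\xi$. It satisfies $\I_{gq}=g\cdot\I_q$. Since the shape space $\B=Q/G$ may be singular, we take differentials on $Q$.

\subsection{The Balance of Forces}

Define a covector $w_q(\xi)\in T_q^*Q$ by
\[
w_q(\xi)(v)=\langle d\I_q(v)\xi,\xi\rangle .
\]
We call $(q,\xi)$ a RE if $\exp(t\xi)q$ is a solution. The first part of the next lemma is the classical criterion \cite{smale,marsden}. We recall the proof to show that freeness plays no part.

\begin{lem}\label{lem:balance}
The pair $(q,\xi)$ is a relative equilibrium if and only if
\begin{equation}\label{eq:balance}
2\,dV_q=w_q(\xi),
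\end{equation}
and in that case $[\xi,\I_q\xi]=0$. For a symmetric operator $S$ the following are equivalent: $[\xi,S\xi]=0$; the point $\xi$ is critical for $\langle S\,\cdot\,,\cdot\,\rangle$ on its adjoint orbit; and $\langle X\xi,\xi\rangle=0$ for every $X$ tangent to $G\cdot S$ at $S$.
\end{lem}

\begin{proof}
The equivalences follow from the identity
\[
\langle[\ad_\eta,S]\xi,\xi\rangle=-2\langle S\xi,[\eta,\xi]\rangle=-2\langle\eta,[\xi,S\xi]\rangle .
\]
A Killing field satisfies $\nabla_{\xi_Q}\xi_Q=-\frac12\nabla|\xi_Q|^2$, so Newton's equation for $\exp(t\xi)q$ at $t=0$ is Eq.~\eqref{eq:balance}. By invariance it then holds for all $t$. Finally $dV(\eta_Q)=0$ and $d\I_q(\eta_Q)=[\ad_\eta,\I_q]$ for all $\eta$, so Eq.~\eqref{eq:balance} forces $[\xi,\I_q\xi]=0$.
\end{proof}

\subsection{The Inertia Class}

Fix $q$, any $S\in[\I_q]$, and any $\xi$ with $[\xi,S\xi]=0$. Let $H\subset G$ be the stabiliser of $S$, with Haar probability measure $dh$. Given $v\in T_qQ$, take a curve $q(t)$ through $q$ with initial velocity $v$. Choose $S_t\in[\I_{q(t)}]$ with $S_t-S=O(t)$, for instance an element nearest to $S$. Put
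\begin{equation}\label{eq:fourier}
\varphi(v)=\lim_{t\to0}\int_H\exp\Big(\frac{i}{t}\big\langle (S_t-S)h\xi,h\xi\big\rangle\Big)\,dh .
\end{equation}
The metric enters this formula only through the inertia class.

\begin{propn}\label{prop:measure}
The limit exists and is independent of the choice of $q(t)$ and $S_t$. It is the Fourier transform of a probability measure $\mu$ on $T_q^*Q$. There is a relative equilibrium $(q,g\xi)$ with $g\cdot S=\I_q$ if and only if $2\,dV_q$ lies in the support of $\mu$.
\end{propn}

\begin{proof}
Conjugating $S$, $S_t$, $\xi$ and $H$ by one element of $G$ does not change the integral, so we may assume $S=\I_q$. Write $S_t=g_t\cdot\I_{q(t)}$. Then
\[
\frac{S_t-S}{t}=g_t\cdot\frac{\I_{q(t)}-S}{t}+\frac{g_t\cdot S-S}{t}.
\]
The left side and the first term on the right are bounded, and hence so is the last term. Any sequence $t\to0$ therefore has a subsequence along which $g_t$ tends to some $h_0\in H$ and the last term tends to some $X$. The orbit $G\cdot S$ is an embedded submanifold, so $X$ is tangent to it at $S$.

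For $h\in H$ we have $[h\xi,Sh\xi]=0$, and so $\langle Xh\xi,h\xi\rangle=0$ by Lemma~\ref{lem:balance}. Along the subsequence the integral thus tends to
\[
\int_H e^{i\,w_q(h_0^{-1}h\xi)(v)}\,dh=\int_H e^{i\,w_q(h\xi)(v)}\,dh .
\]
This depends on none of the choices. Hence the limit exists, and $\mu$ is the image of Haar measure under $h\mapsto w_q(h\xi)$. Haar measure has full support and $H$ is compact, so the support of $\mu$ is exactly $w_q(H\xi)$. Now apply Eq.~\eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take $S=\I_q$, and use the same $\xi$ and $S_t$ for both metrics. They give the same function $\varphi$, and hence the same measure $\mu$. The support of $\mu$ contains $2\,dV_q$ by Proposition~\ref{prop:measure} for the first metric. The same proposition for the second metric gives the conclusion.
\end{proof}

\subsection{Rotational Symmetry}

For $\g=\mathfrak{so}(3)\cong\R^3$ the condition $[\omega,\I_q\omega]=0$ says that $\omega$ lies in an eigenspace. Let $E$ be the eigenspace of $\I_q$ for $\lambda$, let $\ell=\dim E$, and set
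\[
W=\{w_q(\omega):\omega\in E,\ |\omega|=1\}.
\]

\begin{propn}\label{prop:range}
For any smooth family $q\mapsto\I_q$ of real symmetric $3\times3$ matrices, $W=\partial\lambda(q)$.
\end{propn}

Let $P$ be the orthogonal projection onto $E$, and let $A(v)=P\,d\I_q(v)|_E$. Thus $w_q(\omega)(v)=\langle A(v)\omega,\omega\rangle$ for $\omega\in E$. We begin with some first-order perturbation theory.

\begin{lem}\label{lem:perturb}
The set $D$ is closed, and the following hold.
\begin{enumerate}
\item $D\subset W$.
\item If $\omega$ is a unit eigenvector for a simple eigenvalue of some $A(v)$, then $w_q(\omega)\in D$.
\item If some $A(v)$ has three distinct eigenvalues, then three sheets merge.
\item $C$ is the convex hull of $W$, and every edge of $C$ lies in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
A diagonal argument shows that $D$ is closed. At a point $q_n\in Q_{\mathrm{reg}}$, any unit eigenvector $\omega_n$ for $\lambda_j$ extends to a smooth local field of unit eigenvectors. Differentiating $\lambda_j=\langle\I\omega,\omega\rangle$ gives $d\lambda_j(q_n)=w_{q_n}(\omega_n)$. Passing to a convergent subsequence of the $\omega_n$ proves (1).

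Given $v$, work in a chart and choose $q_n\in Q_{\mathrm{reg}}$ with $q_n=q+v/n+o(1/n)$. Take orthonormal eigenvectors $\omega_n^1,\dots,\omega_n^\ell$ of $\I_{q_n}$ whose eigenvalues $\lambda_n^i$ tend to $\lambda$. Along a subsequence they converge to an orthonormal basis $\omega^1,\dots,\omega^\ell$ of $E$, and $w_q(\omega^i)\in D$. Moreover
\[
nP(\I_{q_n}-\I_q)\omega_n^i=n(\lambda^i_n-\lambda)P\omega^i_n .
\]
In the limit, $\omega^i$ is an eigenvector of $A(v)$ with eigenvalue $\lim n(\lambda_n^i-\lambda)$. This proves (2) and (3).

It also shows that the maximum of $p\mapsto p(v)$ on $D$ is the largest eigenvalue of $A(v)$, which is its maximum on $W$. So $D$ and $W$ have the same convex hull. The maximisers in $W$ are the image of the projective space of the top eigenspace of $A(v)$. They form a connected set whose convex hull is the set of maximisers in $C$. When the latter is a segment, the two sets coincide.
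\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
Let $r=\dim C$, and let $\A\subset\Sym(E)$ be spanned by the identity and all the $A(v)$. The quadratic forms in $\A$ correspond to the affine functions on $W$, so $\dim\A=r+1$.

Suppose first that $r=2$ and $\ell=3$. Then $W$ is an affine image of
\[
\{(\langle A_1\omega,\omega\rangle,\langle A_2\omega,\omega\rangle):|\omega|=1\}
\]
for two symmetric matrices $A_1,A_2$. Brickman's theorem \cite{brickman} says that this set is convex for any two real symmetric matrices of size at least three. Hence $W=C$. We must check that three sheets merge. If no $A(v)$ had three distinct eigenvalues, every element of $\A$ would have the form $c\,\Id\pm nn^T$. As $\dim\A=3$, it would contain $nn^T$ and $n'n'^T$ with $n,n'$ independent. Their difference has a positive, a negative and a zero eigenvalue, which is a contradiction. Thus $\partial\lambda(q)=C=W$.

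In all other cases the second line of Definition~\ref{def:diff} applies, and Lemma~\ref{lem:perturb} gives $\partial\lambda(q)\subset W$. We prove the reverse inclusion.

If $r\le1$ then $C$ is a point or an edge, so $W\subset C=\partial\lambda(q)$. If $r=\ell=2$ then $\A=\Sym(E)$. Every unit vector is then a simple eigenvector of some $A(v)$, and $W=D$.

There remains $r\ge3$, which forces $\ell=3$. For a unit vector $\omega$, the space
\[
\A_\omega=\{X\in\A:X\omega=0\}
\]
has dimension at least $r-2\ge1$. Call $\omega$ good if $\A_\omega$ contains a matrix of rank two. Then $w_q(\omega)\in D$ by Lemma~\ref{lem:perturb}(2). If the good vectors are dense, it follows that $W=D$.

Suppose they are not dense. The sum of two non-proportional symmetric matrices of rank one has rank two. So if $\omega$ is not good, then $\A_\omega$ is spanned by a single matrix $nn^T$ with $n\perp\omega$, and $r=3$. Finitely many great circles cannot cover an open subset of the sphere. Hence $nn^T\in\A$ for infinitely many points $[n]$ of the projective plane.

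As $\A$ has codimension two in $\Sym(E)$, these points lie on two distinct conics. By B\'ezout's theorem the conics share a line, and infinitely many of the points lie on it. They span a real plane $\Pi$, and the matrices $nn^T$ of any three of them span $\Sym(\Pi)$. Therefore $\A=\Sym(\Pi)\oplus\R\,\Id$. In coordinates adapted to $\Pi$, the set $W$ is affinely isomorphic to
\begin{multline*}
\{(\omega_1^2-\omega_2^2,\ 2\omega_1\omega_2,\ \omega_1^2+\omega_2^2):|\omega|=1\}\\
=\{(a,b,c):a^2+b^2=c^2,\ 0\le c\le1\}.
\end{multline*}
This cone is the union of its generators, each of which is an edge of $C$. So again $W\subset\partial\lambda(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:balance}, the angular velocity of a RE lies in an eigenspace $E$, and then $L=\lambda\omega$. As $w_q$ is quadratic, Eq.~\eqref{eq:balance} has a solution in $E$ with $|\omega|^2=\kappa$ if and only if $2\,dV_q\in\kappa W$. Apply Proposition~\ref{prop:range}.
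\end{proof}

\subsection{Groups for Which the Web Fails}

Suppose that $G$ is connected and that $\g$ is neither abelian nor $\mathfrak{so}(3)$. Fix a maximal torus $T$ with Lie algebra $\mathfrak t$. A root $\alpha_j$ has a real root plane, with orthonormal basis $X_j,Y_j$. This plane generates a subalgebra $\mathfrak s_j\cong\mathfrak{su}(2)$. We can arrange one of the following situations.
\begin{enumerate}
\item[(a)] $\g$ is the sum of $\mathfrak s_1$ and a non-zero centre. Here we let $X_2$ be a central unit vector and put $Y_2=0$.
\item[(b)] $\alpha_1,\alpha_2$ are independent roots with $[\mathfrak s_1,\mathfrak s_2]=0$.
\item[(c)] $\alpha_1,\alpha_2$ are independent roots whose two Cartan integers are $\pm1$.
\end{enumerate}
Indeed, semisimple rank one gives (a), and two simple factors give (b). In a simple factor of higher rank, take two independent long roots. If they are orthogonal then $\alpha_1\pm\alpha_2$ are too long to be roots, which gives (b). Otherwise we have (c).

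Put $z_j=\langle\xi,X_j\rangle+i\langle\xi,Y_j\rangle$, and write $(z_1,z_2)=u+iy$ with $u,y\in\R^2$. In cases (b) and (c) the torus rotates $z_1$ and $z_2$ independently. In case (a) it rotates $z_1$, while $z_2$ is real and constant on adjoint orbits. For a real symmetric $2\times2$ matrix $F$ define
\[
k_F(\xi)=u^TFu,\qquad k'_F(\xi)=u^TFu+y^TFy .
\]

\begin{lem}\label{lem:same}
The forms $k_F$ and $k'_F$ have the same set of critical values on every adjoint orbit $\orb$.
\end{lem}

\begin{proof}
The two functions agree to first order wherever $y=0$. It is therefore enough to show that each critical value of either function is attained at a critical point with $y=0$.

Consider a critical point of
\[
k'_F=F_{11}|z_1|^2+2F_{12}\re(z_1\bar z_2)+F_{22}|z_2|^2 .
\]
Differentiating along the rotation of $z_1$ gives $F_{12}\im(z_1\bar z_2)=0$. If $F_{12}=0$, or if $z_2=0$ in case (a), then $k'_F|_\orb$ is $T$-invariant and we can rotate to $y=0$. Otherwise $\im(z_1\bar z_2)=0$. In case (a) this already says $y=0$. In cases (b) and (c) we multiply $z_1$ and $z_2$ by a common phase, which preserves $k'_F$, to make both real.

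Now consider a critical point $\xi$ of $k_F$. In cases (a) and (b), the subgroup $\exp(\R X_1)$ fixes $X_1$, $X_2$ and $Y_2$, and rotates $\mathfrak s_1$ about $X_1$. So it preserves $k_F$ and $y_2$, and can be used to make $y_1=0$. In case (b) we treat $y_2$ in the same way.

In case (c) put $f=Fu$. Criticality means $[\xi,f_1X_1+f_2X_2]=0$, and differentiating along $T$ gives $f_1y_1=f_2y_2=0$. If $f_1f_2\ne0$ then $y=0$. If $f=0$, the critical value is zero. This value is also attained on the non-empty set $\orb\cap\mathfrak t$, whose points have $u=y=0$ and are critical.

Finally suppose $f_1\ne0=f_2$, the opposite case being symmetric. Then $y_1=0$ and $\xi$ commutes with $X_1$. Let $\varepsilon$ be the image of $-1$ under the homomorphism $\SU(2)\to G$ defined by $\mathfrak s_1$. It lies on $\exp(\R X_1)$, so it fixes $\xi$. It also lies in $T$, and it multiplies $z_2$ by $-1$ because the Cartan integer is odd. Hence $z_2=0$, and $y=0$.
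\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For a torus the adjoint orbits are points, so the full web is the inertia tensor itself. For $\g=\mathfrak{so}(3)$ it is the set of eigenvalues, and we apply Theorem~\ref{thm:main}, whose proof uses only the Lie algebra.

For any other group let $U=\{F:\|F\|<1\}$, using the operator norm, and let $Q=G\times U$. Give the fibre over $F$ the left-invariant metric $|\xi|^2+k_F(\xi)$, and add a Euclidean metric on $U$. Define a second metric in the same way from $k'_F$. Since $|\xi|^2$ is constant on adjoint orbits, Lemma~\ref{lem:same} shows that the full webs agree.

Take $V=\frac12\Tr F$ and $q=(e,0)$. For the two metrics Eq.~\eqref{eq:balance} reads
\[
uu^T=\Id\qquad\text{and}\qquad uu^T+yy^T=\Id .
\]
The first equation has no solution, and the second is solved by $\xi=Y_1+X_2$.
\end{proof}

\begin{rmk}
A standard transversality argument shows that this failure is exceptional. Fix $\orb\ne\{0\}$ and a family $\I_x$ on a chart $U$ of the shape space of a free action. The triples $(S,x,\xi)$ with $\xi\in\orb$ critical for $\I_x+S$ form an affine bundle over $U\times\orb$. The degenerate triples form a proper algebraic subset of each fibre, because $\xi$ is a non-degenerate maximum of $\langle\xi,\cdot\,\rangle^2$ on $\orb$. By the theorems of Sard and Fubini, for almost every constant $S$ each critical pair $(x,\xi)$ of $\I_x+S$ is a limit of non-degenerate ones. For such a system the RE with velocity in $\orb$ occur exactly where $dV$ is a limit of the differentials $d\Lambda_j$.
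\end{rmk}

\section{Examples of Singular Webs}

\subsection{Local Models}

As in the last proof, every family of positive definite matrices on an open set $U$ is the inertia tensor of a metric on $\SO(3)\times U$. Consider
\[
\I_x=\begin{pmatrix}1+a+b&c&0\\ c&1+a-b&0\\0&0&\gamma\end{pmatrix},
\]
whose eigenvalues are $1+a\pm\sqrt{b^2+c^2}$ and $\gamma$. At $x=0$ and $\lambda=1$ we find the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
(a,b,c,\gamma) & D & \partial\lambda\\\hline
(0,x_1,0,2) & \text{two points} & \text{a segment}\\
(0,x_1,x_2,2) & \text{a circle} & \text{the circle}\\
(0,x_1,x_2,1) & \text{a circle and its centre} & \text{a disc}\\
(x_3,x_1,x_2,1) & \text{a circle and an apex} & \text{a hollow cone without its base}
\end{array}
\]
So each clause of Definition~\ref{def:diff} is needed, and Theorem~\ref{thm:main} becomes false if $\partial\lambda$ is replaced by either $D$ or $C$.

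\begin{ex}
The two families
\[
\Id+\begin{pmatrix}x_1&x_2&0\\x_2&-x_1&0\\0&0&0\end{pmatrix},
\qquad
\Id+\begin{pmatrix}0&0&x_1\\0&0&x_2\\x_1&x_2&0\end{pmatrix}
\]
both have eigenvalues $1$ and $1\pm|x|$. They therefore have RE at the same shapes and speeds. If they were conjugate by a continuous $g(x)$, then letting $x\to0$ along rays would make them conjugate by the constant $g(0)$. This is impossible, since only the first family has a common eigenvector.
\end{ex}

\subsection{Axisymmetric Shapes}

Suppose that $q$ is fixed by the rotations about one axis, but not by all of $\SO(3)$. The action is not free here, and the eigenvalues are $0,\lambda,\lambda$ with $\lambda>0$. The rotations about the axis act transitively on the unit circle of $E$. By Proposition~\ref{prop:range}, $\partial\lambda(q)$ is a single orbit of these rotations, whereas $dV_q$ is fixed by them. So the shape can spin about a transverse axis only if $\partial\lambda(q)$ is a point, that is, only if $\lambda$ does not split to first order.

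For particles in $\R^3$ on a line through the origin there is no such splitting. We get $\partial\lambda=\{d\sum m_j|q_j|^2\}$, and Theorem~\ref{thm:main} becomes the equation for collinear central configurations. For the rubber ball of \cite{arathoon}, with semi-axes $x_1,x_2,x_3$, the eigenvalues are proportional to $(x_i-x_j)^2$. These do split to first order at $x_1=x_2\ne x_3$. Hence no potential allows a spheroidal rubber ball to spin steadily about a transverse axis.

\subsection{Products of Rotation Groups}

The symmetry algebra of the Riemann ellipsoids is $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$, for which the full web can fail by Theorem~\ref{thm:sharp}. For such algebras we do not need the whole inertia class to repair it.

\begin{propn}
Let $\g=\mathfrak{so}(3)^n$, and let $P_1,\dots,P_n$ be the projections onto the factors. The potential and the invariant function
\[
\chi(q,t)=\det\Big(\sum t_iP_i-\I_q\Big)
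\]
determine all pairs $(q,\orb)$ for which there is a relative equilibrium through $q$ with velocity in the product of spheres $\orb$.
\end{propn}

\begin{proof}
Let the spheres have radii $\rho_i$. We may discard the factors with $\rho_i=0$, which replaces $\chi$ by its leading coefficient in the corresponding $t_i$. Then $\xi\in\orb$ satisfies $[\xi,\I_q\xi]=0$ if and only if it lies in $E=\ker(\sum t_iP_i-\I_q)$ for some $t$.

Fix $t$ with $E\ne0$. The lowest-order Taylor term of $\chi$ at $(q,t)$ is a non-zero multiple of $\delta(v,\tau)$, the determinant of the compression of $\sum\tau_iP_i-d\I_q(v)$ to $E$. The multiple is fixed by the condition that $\delta=1$ at $v=0$, $\tau=(1,\dots,1)$. Near this point
\[
\delta(v,\tau)^{-1/2}=\pi^{-\dim E/2}\int_E\exp\Big(w_q(\xi)(v)-\sum\tau_i|P_i\xi|^2\Big)\,d\xi .
\]
So $\chi$ determines, on an open set, the Laplace transform of the image of Lebesgue measure under the proper map
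\[
\xi\longmapsto\big(w_q(\xi),|P_1\xi|^2,\dots,|P_n\xi|^2\big),\qquad \xi\in E .
\]
It therefore determines this measure and its support, which is the image of the map. By Eq.~\eqref{eq:balance}, a RE exists exactly when $(2\,dV_q,\rho_1^2,\dots,\rho_n^2)$ lies in this image for some $t$.
\end{proof}

Unlike the full web, $\chi$ carries multiplicities. We do not know whether adding multiplicities to the full web is enough when $\g$ has a simple factor of higher rank.

\section{The Spherical 3-Body Problem}

Place masses $m_1\le m_2\le m_3$, with sum $M$, at points $q_1,q_2,q_3$ of the unit sphere, no two of them equal or antipodal. They interact through the cotangent potential
\[
V=-\sum_{i<j}m_im_j\cot\theta_{ij},
\]
where $\theta_{ij}$ is the angle between $q_i$ and $q_j$. We count RE up to rotation, reflection and time reversal. Define
\[
y_k=|m_k-\nu|,\qquad p_k=M-\nu-m_k,\qquad a_k(\nu)=m_k^2\,y_k^{1/2}p_k^{3/2}.
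\]

\begin{thm}\label{thm:3body}
Suppose that the masses are not all equal. Abnormal relative equilibria exist if and only if $m_3<m_1+m_2$. In that case they are as follows.
\begin{enumerate}
\item \textup{\textbf{Coplanar:}} exactly four, all with inertia $M/2$.
\item \textup{\textbf{General position:}} one for each root $\nu$ of
\begin{enumerate}
\item[(i)] $a_3=a_1+a_2$ in $(0,m_1]$, or
\item[(ii)] $a_1=a_2+a_3$ in $[m_3,M/2)$.
\end{enumerate}
Its inertia is $M-\nu$, and $\cos^2\theta_{ij}=(1-\nu/m_i)(1-\nu/m_j)$.
\end{enumerate}
Equation (i) has exactly one root if $a_3(0)<a_1(0)+a_2(0)$, and none otherwise. Equation (ii) has at most two. The total is thus at most seven, and it is seven for the masses $(1,2,2)$.
\end{thm}

\subsection{The Abnormal Shapes}

Throughout this subsection $\{i,j,k\}=\{1,2,3\}$, $x_k=\cos\theta_{ij}$ and $s_k=\sin\theta_{ij}$. The tensor $\I_q=M\,\Id-\sum m_kq_kq_k^T$ has the same eigenvalues as $M\,\Id-\Gamma$, where $\Gamma$ is the Gram matrix of the vectors $\sqrt{m_k}\,q_k$.

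Let $\nu$ be a repeated eigenvalue of $\Gamma$. As the masses are not all equal, $\Gamma$ is not scalar. So
\begin{equation}\label{eq:rankone}
\Gamma=\nu\,\Id+\epsilon\, nn^T,\qquad \epsilon=\pm1,\qquad \epsilon n_k^2=m_k-\nu ,
\end{equation}
with $n\neq0$, and the third eigenvalue is $M-2\nu$. The off-diagonal entries give
\begin{equation}\label{eq:sines}
x_k^2=\frac{(m_i-\nu)(m_j-\nu)}{m_im_j},\qquad s_k^2=\frac{\nu\,p_k}{m_im_j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3body} for coplanar shapes]
Identify the plane of the particles with $\mathbf C$, write $q_k=e^{i\phi_k}$, and put $Z=\sum m_ke^{2i\phi_k}$. For $\omega$ in this plane
\[
\langle\I_q\omega,\omega\rangle=\tfrac12\big(M|\omega|^2-\re(\bar\omega^2Z)\big).
\]
The eigenvalues are $M$ and $(M\pm|Z|)/2$. The numbers $e^{2i\phi_k}$ are distinct, so $|Z|<M$, and an eigenvalue is repeated only when $Z=0$. The terms of $Z$ then form a non-degenerate triangle. This is possible exactly when $m_3<m_1+m_2$, a restriction already noted in \cite{fuji}.

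The triangle fixes the angles $2\phi_k$ up to rotation and reflection. What remains is the freedom to replace particles by their antipodes, each replacement negating two of the $x_k$. No $x_k$ vanishes, because the triangle is non-degenerate. We obtain four shapes.

By reflection symmetry, both sides of Eq.~\eqref{eq:balance} vanish on variations normal to the plane. On variations of the $\phi_k$ the equation reads
\[
4\,dV=-\re(\bar\omega^2dZ).
\]
At $Z=0$ the map $dZ\colon\R^3\to\mathbf C$ is onto. Its kernel is spanned by $(1,1,1)$, on which $dV$ vanishes. So there is exactly one solution $\omega^2$.

This solution is not zero. Otherwise $dV=0$, which makes $m_im_j/s_k^2$ independent of $k$. By Eq.~\eqref{eq:sines} with $\nu=M/2$, the same is then true of $m_k^2(M/2-m_k)$. The function $t^2(M/2-t)$ takes each value at most twice for $t>0$, so the masses are $m,m,m'$ in some order. The condition now reduces to $(m-m')^2=0$, which was excluded.
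\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3body} for shapes in general position]
Here $x_1,x_2,x_3$ are local coordinates on shape space. By Proposition~\ref{prop:range} we may compute the web differential from the family $M\,\Id-\Gamma$. Theorem~\ref{thm:main} then asks for an eigenvector $\psi$ of $\Gamma$ with
\[
\psi_i\psi_j=\sqrt{m_im_j}\,s_k^{-3}\quad\text{for each }k,
\]
and gives $\kappa=|\psi|^2$. The only solutions of these three equations are
\[
\psi=\pm(s_1s_2s_3)^{-3/2}\big(\sqrt{m_k}\,s_k^3\big)_{k=1,2,3},
\]
in agreement with \cite{fuji}. If we take the vectors $\sqrt{m_k}\,q_k$ to be the columns of $\Gamma^{1/2}$, then $\I_q=M\,\Id-\Gamma$ and $\omega=\psi$. So each shape carries at most one RE.

By Eq.~\eqref{eq:sines}, $\psi_k$ is proportional to $m_k^2p_k^{3/2}$. The repeated eigenspace is $n^\perp$. Hence the shape carries an abnormal RE if and only if
\begin{equation}\label{eq:signed}
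\sum_k\operatorname{sgn}(n_k)\,a_k(\nu)=0 .
\end{equation}
The numbers $m_k-\nu$ have a common sign and $\Gamma$ is positive definite, so $\nu$ lies in $(0,m_1]$ or in $[m_3,M/2)$. Conversely, any such $\nu$ and any signs of the $n_k$ give a positive definite matrix in Eq.~\eqref{eq:rankone}, and so a shape. For given $\nu$, Eq.~\eqref{eq:signed} is solvable exactly when the largest $a_k$ is the sum of the other two. It then fixes $n$ up to sign. We have only to identify the largest $a_k$.

On $[m_3,M/2)$, which is non-empty only if $m_3<m_1+m_2$, we have for $i<j$
\[
m_iy_i-m_jy_j=(m_j-m_i)p_k\ge0,\qquad m_ip_i-m_jp_j=(m_j-m_i)y_k\ge0 .
\]
Since $a_k=(m_ky_k)^{1/2}(m_kp_k)^{3/2}$, the largest is $a_1$. This gives (ii).

On $[0,m_1]$, with $\{i,j\}=\{1,2\}$, we have
\[
\frac{y_i}{y_3}\le\frac{m_i}{m_3},\qquad \frac{p_i}{p_3}=\frac{m_3+y_j}{m_i+y_j}\le\frac{m_3}{m_i}.
\]
For $i=1$ at least one of these is strict. Hence
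\begin{equation}\label{eq:ratio}
\frac{a_1}{a_3}<\frac{m_1}{m_3},\qquad \frac{a_2}{a_3}\le\frac{m_2}{m_3}.
\end{equation}
This gives (i), and shows that a root in $[0,m_1]$ forces $m_3<m_1+m_2$.
\end{proof}

\subsection{Counting the Roots}

\begin{proof}[Proof of Theorem~\ref{thm:3body}: roots of (i)]
If $m_2=m_3$ then $a_2=a_3$. The only root is $\nu=m_1$, and the stated inequality holds.

Assume $m_2<m_3$ and put $f=(a_1+a_2)/a_3$. By Eq.~\eqref{eq:ratio}, $f(m_1)<1$. It is therefore enough to show that $f'<0$ at every solution of $f=1$ in $[0,m_1)$. With $\{i,j\}=\{1,2\}$, logarithmic differentiation gives
\[
-2a_3y_3p_3\,f'=\sum_{i=1,2}a_i(m_3-m_i)B_i,\qquad
B_i=1+\frac{m_j}{y_i}-\frac{3y_3}{m_j+y_3}.
\]
Each $B_i$ increases with $\nu$. Scale the masses to be $(t,1,u)$. If there is a solution, then $0<t\le1<u<1+t$, and
\[
B_1\ge b_1=1+\frac1t-\frac{3u}{1+u}>0,\qquad B_2\ge b_2=1+t-\frac{3u}{t+u}.
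\]
At a solution, Eq.~\eqref{eq:ratio} gives $a_1=a_3-a_2\ge(u-1)a_2$. The sum above is therefore at least $(u-1)a_2$ times
\[
(u-t)b_1+b_2=\frac{u\,R(u)}{t(1+u)(t+u)},
\]
where
\[
R(u)=(1-2t)u^2+(1-t+t^2)u+3t^3+t^2-2t .
\]
At the ends of the interval
\begin{align*}
4R(1)&=(2t-1)^2(3t+5)+3(1-t)>0,\\
R(1+t)&=2(1+t)(1-t)^2\ge0 .
\end{align*}
The quadratic $R$ is increasing on $u>0$ if $t\le1/2$, and concave otherwise. In both cases $R>0$ on $(1,1+t)$, and so $f'<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3body}: roots of (ii)]
Now put $f=(a_2+a_3)/a_1$. On $(m_3,M/2)$ we find
\[
2a_1y_1p_1\sqrt{\frac{y_2}{p_2}}\;f'=c_2N_2+c_3\sqrt{\frac{p_3y_2}{p_2y_3}}\;N_3,
\]
where $c_i=m_i^2(m_i-m_1)$ and $N_i=p_1p_i-3y_1y_i$. Here $c_2\ge0$ and $c_3>0$. Both $N_i$ are strictly decreasing, while $p_3/p_2$ and $y_2/y_3$ are non-increasing. So the right side is strictly decreasing as long as $N_3\ge0$.

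Once $N_3<0$ we also have $N_2<0$, because $p_k/y_k=1+(M-2\nu)/y_k$ and $y_3\le y_2$. From then on the right side is negative. Thus $f'$ vanishes at most once, and $f=1$ has at most two solutions.

For the masses $(1,2,2)$ we have
\[
f(2)=0,\qquad f(9/4)=\sqrt{1728/1715}>1,\qquad f(5/2)=8/9 .
\]
So (ii) has two roots. Equation (i) has one, and with the four coplanar solutions the total is seven.
\end{proof}

\section{Stability}

It is suggested in \cite{arathoon} that abnormal RE might be connected with degenerate RE which fail to persist. We finish by determining when an abnormal RE is degenerate. For normal RE the calculation reduces to the block diagonalisation of \cite{slm,arathoon}.

Assume that $\SO(3)$ acts freely. In a local section, the reduced Hamiltonian is the sum of a positive definite form in the shape momentum and the function
\[
f(x,L)=V(x)+\tfrac12\langle L,\I_x^{-1}L\rangle ,
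\]
where $L$ ranges over a sphere \cite[Section~1.1]{arathoon}. Its nullity and Morse index at a RE are those of $f$.

Consider a RE at $x$ with $\omega\ne0$ and $L=\lambda\omega$, and let $E$, $\ell$ and $A(v)$ be as in Section~1.3. The spectral subspace for the eigenvalues near $\lambda$ varies smoothly, so we can choose the section to keep it equal to $E$. Let
\[
\beta\colon T_x\B\longrightarrow E\cap\omega^\perp
\]
send $v$ to the component of $A(v)\omega$ orthogonal to $\omega$. Let $h$ be the Hessian of $f(\cdot,L)$ restricted to $\ker\beta$.

\begin{propn}
The relative equilibrium is non-degenerate if and only if $\beta$ is onto and $h$ is non-degenerate. Its Morse index is then
\[
n_++(\ell-1)+\operatorname{ind}h,
\]
where $n_+$ counts the eigenvalues of $\I_x$ greater than $\lambda$, with multiplicity. In particular, the Hessian at an abnormal relative equilibrium is never positive definite.
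\end{propn}

\begin{proof}
The tangent space to the sphere at $L$ is $(E\cap\omega^\perp)\oplus E^\perp$, and the Hessian of $f(x,\cdot)$ on it is $\I_x^{-1}-\lambda^{-1}\Id$. This vanishes on the first summand. On the second it is non-degenerate, with index $n_+$. The mixed second derivative is $-\langle\dot L,\I_x^{-1}d\I_x(v)\omega\rangle$. By the choice of section it vanishes for $\dot L\in E^\perp$, so this block splits off. For $\dot L\in E\cap\omega^\perp$ it equals $-\lambda^{-1}\langle\dot L,\beta(v)\rangle$.

If $\beta$ is not onto, any $\dot L\in E\cap\omega^\perp$ orthogonal to its image lies in the kernel of the Hessian. Suppose that $\beta$ is onto. Then $E\cap\omega^\perp$ and a complement of $\ker\beta$ span a non-degenerate subspace of signature $(\ell-1,\ell-1)$. Its orthogonal complement within $T_x\B\oplus(E\cap\omega^\perp)$ is the graph of a linear map $\ker\beta\to E\cap\omega^\perp$, and the form on this graph is $h$.
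\end{proof}

\begin{ex}
Take three unit masses on the sphere at mutual right angles, with the cotangent potential. In the section used in Section~3.1, $\I=3\,\Id-\Gamma$. At this shape $\lambda=2$ is a triple eigenvalue, $\omega=(1,1,1)$ and $|L|^2=12$. We have
\[
A(v)\omega=-(v_2+v_3,\ v_1+v_3,\ v_1+v_2),
\]
so $\beta$ is onto and its kernel is spanned by $(1,1,1)$. Along $x=(s,s,s)$,
\[
f=-\frac{3s}{\sqrt{1-s^2}}+\frac{3}{1-s},
\]
whose second derivative at $s=0$ is $6$. This abnormal RE is therefore non-degenerate, with Morse index $2$. By the implicit function theorem it continues to a RE for all nearby momenta and masses.
\end{ex}

\end{document}
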